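\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\title{An elementary construction of classical solutions to the kinetic Fokker-Planck equation in cylindrical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

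\begin{document}
\maketitle

\begin{abstract}
Lelièvre, Ramil and Reygner proved that the kinetic Fokker-Planck equation in a cylinder $\cO\times\R^d$ has a unique bounded classical solution, which is represented by the absorbed Langevin process, smooth in the interior and continuous up to the boundary. We give a short proof of their theorem from basic stochastic calculus. It uses neither Hörmander's theorem nor any solvability result for partial differential equations. The boundary is handled by an occupation time argument and a zero-one law, and interior smoothness comes from one telescoping series. The proof also covers domains $\cO$ of class $\cC^{1,1/2}$, and this exponent cannot be lowered.
\end{abstract}

\section{Introduction and motivation}

The Langevin process describes the position $q^x_t\in\R^d$ and the velocity $p^x_t\in\R^d$ of a system subject to a force $F$, to friction and to thermal noise:
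\begin{equation}\label{eq:sde}
\left\{\begin{aligned}
&\dd q^x_t=p^x_t\,\dd t,\\
&\dd p^x_t=F(q^x_t)\,\dd t-\gamma p^x_t\,\dd t+\sigma\,\dd B_t,\\
&(q^x_0,p^x_0)=x.
\end{aligned}\right.
\end{equation}
To study metastability, one stops this process when its position leaves a bounded open set $\cO$. Lelièvre, Ramil and Reygner~\cite[Theorem~2.10]{LRR} showed that the stopped process yields the unique bounded classical solution of the associated Initial-Boundary Value Problem in $\cO\times\R^d$. The purpose of this note is to give a simpler proof of that theorem, restated in full as Theorem~\ref{thm:main}. The Harnack inequality and the results on transition densities in~\cite{LRR} are neither used nor revisited.

The theorem involves three difficulties, which we treat as follows.
\begin{enumerate}
\item \emph{The process does not hit the boundary tangentially.} In~\cite{LRR}, this is proved by discretizing time and estimating the joint law of the distance to the boundary and of the normal velocity. We only use the law of the position. On average, it spends a time $O(\epsilon)$ within distance $\epsilon$ of $\partial\cO$, whereas a tangent path spends much longer there. Fatou's lemma concludes.
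\item \emph{A process started tangentially exits at once.} In~\cite{LRR}, the boundary is flattened and the law of the iterated logarithm for integrated Brownian motion is applied. Scaling and Blumenthal's law are enough.
\item \emph{The stochastic solution is smooth and solves the equation.} In~\cite{LRR}, the operator, the domain and the data are each approximated in order to apply parabolic theory. The limit is a distributional solution, which is smooth by Hörmander's theorem~\cite{Hor}. We simply ignore the boundary during a short initial time $h$. By Girsanov's formula, this gives a smooth function whose derivatives are bounded by powers of $1/h$, while the error is smaller than every power of $h$. Summing over dyadic values of $h$ proves smoothness, and the equation then follows from Itô's formula.
\end{enumerate}

Several related problems have been solved since~\cite{LRR}. Földes and Herzog~\cite{FH} study stationary problems for general hypoelliptic diffusions. Ramil and Rousset~\cite{RR} classify the boundary points of general $\cC^{3,1}$ domains of the phase space, prove that the grazing set is polar, and solve the stationary problem. Both works obtain interior regularity from a weak formulation and hypoellipticity. Kim and Seo~\cite[Section~3]{KS} establish transversal exit and construct classical solutions by stopped Feynman-Kac formulas for the Kolmogorov operator ($F=0$, $\gamma=0$). Avelin and Hou~\cite{AH} develop weak and Perron solutions of the stationary equation.

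The devices we use are known, and our contribution is to show that together they suffice. The argument in~(i) is a proof of Bulinskaya's lemma on level crossings~\cite{Bul}; see~\cite{AW,AAL} for this lemma and its occupation time versions. The argument in~(ii) is the usual proof of the cone condition for Brownian motion, and Blumenthal's law is also used at grazing points in~\cite{RR}. In~(iii), the change of measure is the coupling of Guillin and Wang~\cite{GW}, see also~\cite{Zhang}. Ignoring the boundary for a short time is the classical way to prove the strong Feller property of a killed process~\cite[Chapter~2]{CZ}, applied to kinetic processes in~\cite{GNW}. Playing small exit probabilities against polynomial derivative bounds goes back at least to Kusuoka and Stroock~\cite{KuS}.

\medskip
\textbf{Outline.} Section~\ref{sec:main} states the theorem, two propositions on the trajectories, and the standard facts we rely on. Section~\ref{sec:proofs} contains all the proofs.

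\medskip
\textbf{Notation.} We write $x=(q,p)\in\R^{2d}$, $\R_+=[0,\infty)$, $\R_+^*=(0,\infty)$ and $a\wedge b=\min(a,b)$. The space $\cC^b(A)$ consists of the bounded continuous functions on $A$, and $\cC^{1,2}$ means one continuous derivative in time and two in space. The symbol $\partial^\alpha$ is a derivative on $\R^{2d}$ with multi-index $\alpha$, and $\mathrm{L}^r=\mathrm{L}^r(\PP)$. Constants $C$ may change from line to line.

\section{Main results}\label{sec:main}

\subsection{The kinetic Fokker-Planck equation}

Let $\gamma\in\R$ and $\sigma>0$. The following two assumptions are in force throughout.

\begin{assumption}\label{ass:F}
The force $F:\R^d\to\R^d$ is of class $\cC^\infty$.
\end{assumption}

\begin{assumption}\label{ass:O}
The set $\cO\subset\R^d$ is a bounded open set of class $\cC^{1,1/2}$: near each boundary point, it is the subgraph of a function with $\frac12$-Hölder continuous gradient.
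\end{assumption}

This includes the bounded $\cC^2$ sets considered in~\cite{LRR}. Let $D=\cO\times\R^d$ and let $n$ be the outward unit normal of $\cO$. We split $\partial D$ into
\[
\Gamma^\pm=\{(q,p)\in\partial D:\ \pm\,p\cdot n(q)>0\},\qquad
\Gamma^0=\{(q,p)\in\partial D:\ p\cdot n(q)=0\},
\]
and we denote by $\Sigma$ the closed set $\Gamma^+\cup\Gamma^0$. The generator of~\eqref{eq:sde} is
\[
\cL=p\cdot\nabla_q+(F(q)-\gamma p)\cdot\nabla_p+\frac{\sigma^2}{2}\Delta_p,
\]
and the Initial-Boundary Value Problem is
\begin{equation}\label{eq:ibvp}
\partial_t v=\cL v\ \text{ on }\R_+^*\times D,\qquad
v(0,\cdot)=f\ \text{ on }D,\qquad
v(t,\cdot)=g\ \text{ on }\Gamma^+\text{ for }t>0.
\end{equation}

\begin{definition}[Classical solutions]
Let $Q=(\R_+\times D)\cup(\R_+^*\times\Gamma^+)$. A classical solution is a function $v\in\cC^{1,2}(\R_+^*\times D)\cap\cC(Q)$ for which~\eqref{eq:ibvp} holds.
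\end{definition}

Gluing local equations of $\partial\cO$ with a partition of unity gives a function $\rho\in\cC^{1,1/2}(\R^d)$ which is negative on $\cO$, positive outside $\overline\cO$, equal to $1$ outside a compact set, and whose gradient on $\partial\cO$ is a positive multiple of $n$. Since $\rho$ can be used as a local coordinate near each point of the compact set $\partial\cO$,
\begin{equation}\label{eq:layer}
\mathrm{Leb}\{|\rho|\le\epsilon\}\le C\epsilon\qquad\text{for small }\epsilon>0.
\end{equation}

\subsection{Probabilistic representation of the classical solution}

Let $X^x_t=(q^x_t,p^x_t)$ solve~\eqref{eq:sde}, with the same Brownian motion $B$ for all $x$, and set
\[
\tau^x=\inf\{t>0:\ X^x_t\notin D\}.
\]
For $x\in\overline D$, neither $\tau^x$ nor the path stopped at $\tau^x$ changes if $F$ is multiplied by a cutoff function equal to $1$ near $\overline\cO$. \emph{We therefore assume from now on that $F$ has compact support.} The drift of~\eqref{eq:sde} is then Lipschitz continuous, so $X^x$ is a Markov process defined for all times.

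\begin{proposition}[No tangential contact]\label{prop:graze}
Let $x\in\R^{2d}$. Almost surely, $X^x_t\notin\Gamma^0$ for all $t>0$. Moreover, $\PP(q^x_t\in\partial\cO)=0$ for each $t>0$.
\end{proposition}

\begin{proposition}[Exit from $D$]\label{prop:exit}
Let $x\in\overline D$.
\begin{enumerate}
\item If $x\in\Sigma$, then almost surely $\rho(q^x_t)>0$ for some arbitrarily small times $t>0$, and so $\tau^x=0$.
\item If $x\in D\cup\Gamma^-$, then almost surely $\tau^x>0$, and $X^x_{\tau^x}\in\Gamma^+$ when $\tau^x<\infty$.
\item For each $t>0$, $\PP(\tau^x=t)=0$.
\end{enumerate}
\end{proposition}

These statements contain~\cite[Propositions~2.7 and~2.8]{LRR}. They show that formula~\eqref{eq:u} below makes sense.

\begin{theorem}[Classical solution and probabilistic representation]\label{thm:main}
Let Assumptions~\ref{ass:F} and~\ref{ass:O} hold. Given $f\in\cC^b(D\cup\Gamma^-)$ and $g\in\cC^b(\Sigma)$, set
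\begin{equation}\label{eq:u}
u(t,x)=\E\big[\one_{\tau^x>t}\,f(X^x_t)+\one_{\tau^x\le t}\,g(X^x_{\tau^x})\big],\qquad (t,x)\in\R_+\times\overline D.
\end{equation}
Let $H:\overline D\to\R$ be equal to $f$ on $D\cup\Gamma^-$ and to $g$ on $\Sigma$.
\begin{enumerate}
\item Initial and boundary values: $u(0,\cdot)=H$ on $\overline D$, and $u(t,\cdot)=g$ on $\Sigma$ for all $t>0$.
\item Continuity: $u$ is bounded, and continuous on $(\R_+\times\overline D)\setminus(\{0\}\times\Sigma)$. If the data are compatible, meaning that $H$ is continuous, then $u\in\cC^b(\R_+\times\overline D)$.
\item Interior regularity: $u\in\cC^\infty(\R_+^*\times D)$, and $\partial_tu=\cL u$ on this set.
\item Uniqueness: every classical solution of~\eqref{eq:ibvp} which is bounded on $[0,T]\times D$ for each $T>0$ coincides with $u$ on $Q$.
\end{enumerate}
In particular, by {\rm(i)--(iii)}, $u$ is a classical solution of~\eqref{eq:ibvp}.
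\end{theorem}

\subsection{Standard tools}

We use Itô's formula, the Markov property at deterministic times, and the following textbook facts, for which we refer to~\cite{KaS}.

\medskip\noindent\textbf{Gronwall bounds.} Let $b(x)=(p,F(q)-\gamma p)$ be the drift. Path by path,
\[
\sup_{s\le t}|X^x_s-X^y_s|\le\e^{Ct}|x-y|,\qquad
\sup_{s\le t}|X^x_s-x|\le\e^{Ct}\Big(t|b(x)|+\sigma\sup_{s\le t}|B_s|\Big).
\]
By the first bound, $(t,x)\mapsto X^x_t$ is continuous. By the second, Brownian scaling and Markov's inequality, for every compact set $K\subset\R^{2d}$ and all $\delta,N>0$,
\begin{equation}\label{eq:short}
\sup_{x\in K}\PP\Big(\sup_{s\le h}|X^x_s-x|\ge\delta\Big)=O(h^N)\qquad\text{as }h\to0.
\end{equation}

\medskip\noindent\textbf{Girsanov's formula for a bounded drift.} Let $(\beta_s)_{s\le T}$ be a bounded progressively measurable process in $\R^d$. Let $Y$ solve~\eqref{eq:sde} on $[0,T]$, with $Y_0=y$ and with $\dd B_s$ replaced by $\dd B_s+\beta_s\,\dd s$. Then, for every bounded Borel function $\Phi$ on $\cC([0,T],\R^{2d})$,
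\begin{equation}\label{eq:girsanov}
\E[\Phi(X^y)]=\E[\Phi(Y)\,\e^{\ell}],\qquad
\ell=-\int_0^T\beta_s\cdot\dd B_s-\frac12\int_0^T|\beta_s|^2\,\dd s.
\end{equation}
For $T\le1$ and $1\le r<\infty$, the Burkholder-Davis-Gundy inequality and the exponential martingale give
\begin{equation}\label{eq:moments}
\Big\|\int_0^T\beta_s\cdot\dd B_s\Big\|_{\mathrm{L}^r}\le C_r\|\beta\|_\infty,\qquad
\E[\e^{r\ell}]\le\e^{r^2\|\beta\|_\infty^2/2},
\end{equation}
where $\|\beta\|_\infty$ is the supremum over both time and randomness.

\medskip\noindent\textbf{Blumenthal's law.} An event in $\bigcap_{t>0}\sigma(B_s,\,s\le t)$ has probability $0$ or $1$.

\section{The Initial-Boundary Value Problem}\label{sec:proofs}

We first deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:exit}. The two propositions are proved in Section~\ref{ss:props}, independently of Sections~\ref{ss:uniq}--\ref{ss:reg}. Proposition~\ref{prop:exit} immediately gives Assertion~(i), as well as the formula
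\begin{equation}\label{eq:uH}
u(t,x)=\E\big[H(X^x_{t\wedge\tau^x})\big].
\end{equation}
In particular, $|u|\le M:=\sup|H|$.

\subsection{Uniqueness: proof of Assertion (iv)}\label{ss:uniq}

This is the usual verification argument, as in~\cite{LRR}. Let $v$ be a classical solution as in~(iv). By Assertion~(i), it suffices to consider $t>0$ and $x\in D$. For large $j$, set
\[
T_j=(t-1/j)\wedge\inf\{s\ge0:\ \rho(q^x_s)\ge-1/j\ \text{ or }\ |p^x_s|\ge j\}.
\]
Up to time $T_j$, the point $(t-s,X^x_s)$ stays in a fixed compact subset of $\R_+^*\times D$. Itô's formula therefore gives $v(t,x)=\E[v(t-T_j,X^x_{T_j})]$.

By continuity of the paths, $T_j$ increases to $T:=t\wedge\tau^x$. By Proposition~\ref{prop:exit}(ii) and~(iii), the point $(t-T,X^x_T)$ almost surely lies in $\{0\}\times D$ or in $\R_+^*\times\Gamma^+$. In both cases, $v$ is continuous at this point and takes the value $H(X^x_T)$. Dominated convergence and~\eqref{eq:uH} yield $v(t,x)=u(t,x)$. \qed

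\subsection{Continuity: proof of Assertion (ii)}\label{ss:cont}

Let $(t_j,x_j)\to(t,x)$ in $\R_+\times\overline D$. We work on the almost sure event on which Proposition~\ref{prop:exit}(i) and~(ii) hold for $x$ and all the $x_j$.

\medskip\noindent\textbf{Step 1.} We show that $\tau^{x_j}\to\tau^x$ in $[0,\infty]$. If $\tau^x<\infty$, there are times $s>\tau^x$, arbitrarily close to $\tau^x$, at which $\rho(q^x_s)>0$. For $x\in\Sigma$ this is Proposition~\ref{prop:exit}(i). Otherwise $X^x_{\tau^x}\in\Gamma^+$, so $s\mapsto\rho(q^x_s)$ vanishes at $\tau^x$ with a positive derivative. For each such $s$, we have $\rho(q^{x_j}_s)>0$ for large $j$. Hence $\limsup_j\tau^{x_j}\le\tau^x$.

Conversely, let $s$ be a finite limit point of $(\tau^{x_j})$. The exit points $X^{x_j}_{\tau^{x_j}}$ belong to the closed set $\Sigma$, so $X^x_s\in\Sigma$. This forces $\tau^x\le s$, by definition if $s>0$, and by Proposition~\ref{prop:exit}(i) if $s=0$.

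\medskip\noindent\textbf{Step 2.} By Step~1, the points $Z_j=X^{x_j}_{t_j\wedge\tau^{x_j}}$ converge to $Z=X^x_{t\wedge\tau^x}$. If $H$ is continuous, then $H(Z_j)\to H(Z)$.

For general data, assume that $(t,x)\notin\{0\}\times\Sigma$. Then $\tau^x\ne t$ almost surely, by Proposition~\ref{prop:exit}(ii) and~(iii). If $\tau^x>t$, then $\tau^{x_j}>t_j$ for large $j$, so $Z$ and $Z_j$ lie in $D\cup\Gamma^-$. If $\tau^x<t$, they similarly lie in $\Sigma$. Since $f$ and $g$ are continuous, we again have $H(Z_j)\to H(Z)$.

In both situations, dominated convergence in~\eqref{eq:uH} gives $u(t_j,x_j)\to u(t,x)$. \qed

\subsection{Interior regularity: proof of Assertion (iii)}\label{ss:reg}

Let $P_h\psi(x)=\E[\psi(X^x_h)]$ be the semigroup of the process without absorption. We need the following crude estimate, proved at the end of this subsection. Any power of $h$ would serve.

\begin{lemma}[Smoothing in the whole space]\label{lem:smooth}
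Let $\psi:\R^{2d}\to\R$ be bounded and Borel, and let $h\in(0,1]$. Then $P_h\psi\in\cC^\infty(\R^{2d})$ and, for every multi-index $\alpha$,
\[
|\partial^\alpha P_h\psi|\le C_\alpha\,h^{-4|\alpha|}\,\big(P_h(\psi^2)\big)^{1/2}\qquad\text{on }\R^{2d},
\]
where $C_\alpha$ depends neither on $\psi$ nor on $h$.
\end{lemma}

\begin{proof}[Proof of Assertion (iii)]
Let $u_t$ be equal to $u(t,\cdot)$ on $D$ and to $0$ elsewhere. For $x\in\R^{2d}$, set
\[
\pi_h(x)=\PP\big(X^x_s\notin D\text{ for some }s\in[0,h]\big).
\]
By~\eqref{eq:short}, $\pi_h=O(h^N)$ for every $N$, uniformly on compact subsets of $D$. For $t\ge0$ and $h>0$, the Markov property at time $h$ gives
\begin{equation}\label{eq:markov}
|u_{t+h}-P_hu_t|\le2M\pi_h\qquad\text{and}\qquad P_h\pi_h\le\pi_{2h}\qquad\text{on }\R^{2d}.
\end{equation}
Indeed, the first bound is trivial outside $D$, where $\pi_h=1$. For $x\in D$, the conditional expectation of $H(X^x_{(t+h)\wedge\tau^x})$ given the path up to time $h$ equals $u_t(X^x_h)$ outside the event $\{\tau^x\le h\}$, whose probability is $\pi_h(x)$. For the second bound, $P_h\pi_h(x)$ is the probability that $X^x$ visits the complement of $D$ during $[h,2h]$.

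\medskip\noindent\textbf{Step 1: smoothness in space.} Fix $h_0\in(0,1]$ and $t\ge h_0$. For $0<h\le h_0$, set $w_h=P_hu_{t-h}$. This function is smooth by Lemma~\ref{lem:smooth}, and $w_h\to u_t$ on $D$ as $h\to0$ by~\eqref{eq:markov}. With $h_j=2^{-j}h_0$, we thus have
\begin{equation}\label{eq:series}
u_t=w_{h_0}+\sum_{j\ge1}\big(w_{h_j}-w_{2h_j}\big)\qquad\text{on }D.
\end{equation}
For $h\le h_0/2$, we can write $w_h-w_{2h}=P_h\psi$ with $\psi=u_{t-h}-P_hu_{t-2h}$. By~\eqref{eq:markov}, $\psi^2\le4M^2\pi_h$, and so $P_h(\psi^2)\le4M^2\pi_{2h}$. Lemma~\ref{lem:smooth} gives
\[
|\partial^\alpha(w_h-w_{2h})|\le2MC_\alpha\,h^{-4|\alpha|}\,\pi_{2h}^{1/2}.
\]
On a compact set $K\subset D$, the right-hand side is $O(h)$, uniformly in $t\ge h_0$. Hence the series~\eqref{eq:series} converges locally uniformly in $D$ together with all its derivatives. Since also $|\partial^\alpha w_{h_0}|\le MC_\alpha h_0^{-4|\alpha|}$, we conclude that $u_t\in\cC^\infty(D)$ and that each $\partial^\alpha u$ is bounded on $[h_0,\infty)\times K$.

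If $t_j\to t>0$, then $u_{t_j}\to u_t$ pointwise by Assertion~(ii). By these bounds and the Arzelà-Ascoli theorem, all space derivatives converge locally uniformly in $D$. Thus each $\partial^\alpha u$ is continuous on $\R_+^*\times D$.

\medskip\noindent\textbf{Step 2: the equation.} Fix $t>0$ and $x\in D$. Choose a smooth, compactly supported function $\varphi$ equal to $u_t$ near $x$. Using successively~\eqref{eq:markov}, \eqref{eq:short} and Itô's formula, we find, as $h\downarrow0$,
\[
u(t+h,x)=P_hu_t(x)+o(h)=P_h\varphi(x)+o(h)=u(t,x)+h\,\cL u(t,x)+o(h).
\]
The continuous function $u(\cdot,x)$ therefore has the continuous right derivative $\cL u(\cdot,x)$, so that
\[
u(t,x)-u(s,x)=\int_s^t\cL u(r,x)\,\dd r,\qquad 0<s<t.
\]
This proves $\partial_tu=\cL u$. Differentiating under the integral sign gives $\partial_t\partial^\alpha u=\partial^\alpha\cL u$, and by induction $\partial_t^m\partial^\alpha u=\partial^\alpha\cL^mu$ for all $m$. These functions are continuous by Step~1, so $u\in\cC^\infty(\R_+^*\times D)$.
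\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We move the starting point of the path without moving its endpoint. Fix $x\in\R^{2d}$ and let $\chi(r)=1-3r^2+2r^3$. For $z=(z_q,z_p)\in\R^{2d}$, set
\[
k_z(s)=(z_q+sz_p)\,\chi(s/h),\qquad s\in[0,h].
\]
The pair $(k_z,k_z')$ equals $z$ at time $0$ and vanishes at time $h$. The process $Y=X^x+(k_z,k_z')$ thus goes from $x+z$ to $X^x_h$. It solves~\eqref{eq:sde} with $\dd B_s$ replaced by $\dd B_s+\beta^z_s\,\dd s$, where
\[
\sigma\beta^z_s=k_z''(s)+\gamma k_z'(s)+F(q^x_s)-F\big(q^x_s+k_z(s)\big).
\]
The process $\beta^z$ is bounded. If $\ell(z)$ denotes the corresponding exponent in~\eqref{eq:girsanov}, with $T=h$, then
\begin{equation}\label{eq:shift}
P_h\psi(x+z)=\E\big[\psi(X^x_h)\,\e^{\ell(z)}\big].
\end{equation}

It remains to differentiate $\e^{\ell(z)}$. The function $k_z$ is linear in $z$, with $|k_z|\le C|z|$ and $|k_z'|+|k_z''|\le Ch^{-2}|z|$, and all derivatives of $F$ are bounded. So $z\mapsto\beta^z$ is $\cC^\infty$ for the norm $\|\cdot\|_\infty$, it vanishes at $z=0$, and each of its derivatives is $O(h^{-2})$. The exponent $\ell$ is the sum of a linear and a quadratic function of $\beta$, both continuous into $\mathrm{L}^r$ by~\eqref{eq:moments}. Hence $z\mapsto\ell(z)$ is $\cC^\infty$ with values in every $\mathrm{L}^r$, $1\le r<\infty$. Moreover $\ell(0)=0$, and each derivative of $\ell$ at $0$ is $O(h^{-4})$ in $\mathrm{L}^r$, uniformly in $x$.

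By~\eqref{eq:moments} again, $z\mapsto\e^{\ell(z)}$ is locally bounded in every $\mathrm{L}^r$. Hölder's inequality and the elementary bound
\[
|\e^{a'}-\e^a-\e^a(a'-a)|\le(\e^a+\e^{a'})(a'-a)^2
\]
show that it is differentiable in every $\mathrm{L}^r$, with $\nabla_z\e^\ell=\e^\ell\,\nabla_z\ell$. By the product rule and induction, it is $\cC^\infty$ in every $\mathrm{L}^r$, and $\partial^\alpha\e^{\ell}(0)$ is a finite sum of products of at most $|\alpha|$ derivatives of $\ell$ at $0$. Therefore $\|\partial^\alpha\e^\ell(0)\|_{\mathrm{L}^2}\le C_\alpha h^{-4|\alpha|}$. It follows that~\eqref{eq:shift} is a smooth function of $z$, and the Cauchy-Schwarz inequality at $z=0$ gives the estimate.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:graze} and~\ref{prop:exit}}\label{ss:props}

\begin{proof}[Proof of Proposition~\ref{prop:graze}]
It is enough to consider times in $I=[1/m,m]$, for a fixed integer $m\ge2$. Let $Y=(\widehat q,\widehat p)$ start from $x$ and solve~\eqref{eq:sde} with $F$ replaced by $0$. By~\eqref{eq:girsanov} with $T=m$ and $\beta=-F(\widehat q)/\sigma$, a set of paths which is negligible for $Y$ is negligible for $X^x$. So we may argue with $Y$.

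With $\theta(t)=\int_0^t\e^{-\gamma s}\,\dd s$, we have
\[
\widehat q_t=q+\theta(t)p+\sigma\int_0^t\theta(t-s)\,\dd B_s.
\]
This Gaussian vector has covariance $\sigma^2\big(\int_0^t\theta(s)^2\,\dd s\big)\mathrm{Id}$, so its density is bounded uniformly in $t\in I$. Set $\xi_t=\rho(\widehat q_t)$. By~\eqref{eq:layer},
\[
\PP(|\xi_t|\le\epsilon)\le C\epsilon\qquad\text{for $t\in I$ and small $\epsilon>0$.}
\]
Letting $\epsilon\to0$ proves the second claim. The same bound shows that the variables
\[
N_j=j\int_I\one_{|\xi_t|\le1/j}\,\dd t
\]
have bounded expectations. By Fatou's lemma, $\liminf_jN_j<\infty$ almost surely.

Now suppose that $Y_{t_0}\in\Gamma^0$ for some $t_0\in I$. The path $\xi$ is $\cC^1$, with $\xi'_t=\nabla\rho(\widehat q_t)\cdot\widehat p_t$, so $\xi_{t_0}=\xi'_{t_0}=0$ and $\xi_t=o(|t-t_0|)$. Given any $A>0$, for large $j$ we then have $|\xi_t|\le1/j$ whenever $|t-t_0|\le A/j$, and hence $N_j\ge A$. Thus $N_j\to\infty$, which has probability zero.
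\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exit}]
Let $x=(q,p)\in\partial D$. Integrating~\eqref{eq:sde} twice gives, for each path, as $t\downarrow0$,
\begin{equation}\label{eq:expansion}
q^x_t=q+tp+\sigma\int_0^tB_s\,\dd s+O(t^2).
\end{equation}
Since $\rho\in\cC^{1,1/2}$ and $q^x_t-q=O(t)$, it follows that
\begin{equation}\label{eq:rho}
\frac{\rho(q^x_t)}{|\nabla\rho(q)|}=t\,p\cdot n(q)+\sigma J_t+O(t^{3/2}),\qquad J_t=\int_0^tn(q)\cdot B_s\,\dd s=o(t).
\end{equation}

\medskip\noindent\textbf{Proof of (i).} For $x\in\Gamma^+$, the expression~\eqref{eq:rho} is positive for all small $t>0$. Let $x\in\Gamma^0$. By scaling, $t^{-3/2}J_t$ has the law of the nondegenerate Gaussian variable $J_1$. For any $A$, the event that $j^{3/2}J_{1/j}>A$ for infinitely many integers $j$ thus has probability at least $\PP(J_1>A)>0$. By Blumenthal's law, it has probability $1$. Hence $\limsup_{t\downarrow0}t^{-3/2}J_t=+\infty$ almost surely, and~(i) follows from~\eqref{eq:rho}.

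\medskip\noindent\textbf{Proof of (ii).} We have $\tau^x>0$, by continuity if $x\in D$ and by~\eqref{eq:rho} if $x\in\Gamma^-$. If $\tau^x<\infty$, the function $t\mapsto\rho(q^x_t)$ is negative on $(0,\tau^x)$ and vanishes at $\tau^x$. Its derivative at $\tau^x$ is therefore nonnegative, which means that $X^x_{\tau^x}\in\Gamma^+\cup\Gamma^0$. Proposition~\ref{prop:graze} rules out $\Gamma^0$.

\medskip\noindent\textbf{Proof of (iii).} If $\tau^x=t>0$, then $q^x_t\in\partial\cO$. This has probability zero by Proposition~\ref{prop:graze}.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\begin{remark}[The exponent $1/2$ is optimal]
Let $d=2$ and $0<\eta<1/2$. Take a bounded $\cC^{1,\eta}$ set $\cO$ which coincides with $\{q_2<|q_1|^{1+\eta}\}$ near the origin, and let $x\in\Gamma^0$ have position $0$ and velocity $(1,0)$. Almost surely, $B_t=o(t^\eta)$. By~\eqref{eq:expansion}, the first coordinate of $q^x_t$ is equivalent to $t$ and the second is $o(t^{1+\eta})$, so $\tau^x>0$. For $f=1$ and $g=0$, we get $u(t,x)=\PP(\tau^x>t)>0$ for small $t>0$, and Assertion~{\rm(i)} of Theorem~\ref{thm:main} fails.
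\end{remark}

\end{document}
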